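\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}}{\hspace{3mm}\rule{2mm}{2mm}\par\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bB}{\mathbf B}
\newcommand{\hf}{{\textstyle\frac12}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\LARGE The Unitary Dual of the Affine Sergeev Algebra}\\[7mm]
\parbox{4.9in}
{We classify all irreducible unitary modules over the affine Sergeev algebra
with a real parameter $q>1$, and over its degenerate version. They are induced,
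irreducibly and in a unique way, from modules attached to rectangular Young
diagrams and to shifted staircases. This is a projective counterpart of the
theorems of Tadi\'c and Bernstein for the group $GL_n$ over a $p$-adic field,
and it gives the character of every unitary module. Completeness of the list
comes from a maximal isotropic subspace in the space of string parameters.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\section{Introduction}

The affine Hecke algebra of $GL_n$ is a convolution algebra of functions on a
$p$-adic group, so it carries a natural involution. Barbasch and Moy
\cite{BM1,BM2} proved that a representation of the group generated by its
Iwahori fixed vectors is unitary exactly when the corresponding module over
this algebra is. The irreducible unitary representations were classified by
Tadi\'c \cite{Tad}. His building blocks are the Speh modules, whose weights are
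read from standard tableaux of rectangular shape, and the complementary series
formed from pairs of them. Every module induced from these blocks is
irreducible, in accordance with a theorem of Bernstein \cite{Ber}, and every
irreducible unitary module arises exactly once.

For projective representations of the symmetric group, the place of the affine
Hecke algebra is taken by the {\it affine Sergeev algebra\/} $Se_n(q)$, also
called the affine Hecke--Clifford algebra. Jones and Nazarov \cite{JN}
introduced it as an analogue of the Iwahori--Hecke algebra, following the
degenerate case \cite{Naz}. They used it to construct the irreducible modules
$U_\lambda$ of Olshanski's finite-dimensional algebra \cite{Ols}. The
irreducible modules over the affine algebras were later parametrised in
\cite{BK,HKS,KKT,KKO}. Completely splittable modules were studied in
\cite{Wan,CW}, R-matrices in \cite{Endo}, and a Dirac operator in \cite{Chan}.
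However, there is no $p$-adic group at hand, and the irreducible characters are
not given by a Kazhdan--Lusztig algorithm. Canonical bases of types $B$ and $C$
are involved, and such bases can fail to be positive; see the examples of
Tsuchioka in \cite{BD}. To our knowledge the unitary dual has not been
determined before.

The purpose of this paper is to determine it for all $n$ and all central
characters. Fix a real number $q>1$. The algebra $Se_n(q)$ is generated by the
Hecke generators $T_1,\dots,T_{n-1}$ and two odd elements $B_1,C_n$ of square
$-1$. At $q=1$ these become the Coxeter generators in a twisted group algebra
of the affine Weyl group of type $C_n$. A module is {\it unitary\/} if it has a
positive definite Hermitian form for which all the $T_k$ are self-adjoint, while
$B_1$ and $C_n$ are unitary.

To state the answer we need characters. The algebra contains commuting elements
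$X_1,\dots,X_n$. Write the eigenvalues of $X_k+X_k^{-1}$ in the form
\begin{equation}\label{y}
y(\nu)=2\,\frac{q^{2\nu}+q^{-2\nu}}{q+q^{-1}}\,,\qquad\text{and put}\qquad
\Gamma=\frac{\pi\sqrt{-1}}{2\log q}\,\ZZ\,.
\end{equation}
The number $\nu\in\CC$ is determined up to sign and modulo $2\Gamma$. Its class
will be called a {\it letter}. The {\it character\/} $\ch M$ of a module $M$ is
the sum of the words $\nu_1\dots\nu_n$, each taken with the dimension of the
corresponding generalised eigenspace in $M$.

Let $u_{a,b}(z)$ be the sum, over all standard tableaux $\Lambda$ of rectangular
shape with $a$ rows and $b$ columns, of the words $\nu_1\dots\nu_{ab}$ where
$$
\nu_m=z+j-i+\hf(a-b)\quad\text{for}\quad m=\Lambda(i,j)\,.
$$
Suppose that $|\re z|<\hf$, and exclude the case when $z\in\Gamma$ and
$|a-b|=1$. Then there is an irreducible module $R_{a,b}(z)$ with character
proportional to $u_{a,b}(z)$. The only coincidences between these modules come
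from $R_{a,b}(z)\cong R_{b,a}(-z)$ and from shifting $z$ by $2\Gamma$.

In the excluded case the rectangle has a square root. For $z\in\Gamma/2\Gamma$
and $k\geq1$ there is an irreducible module $U_k(z)$ with character proportional
to the sum, over the standard shifted tableaux of shape $(k,k-1,\dots,1)$, of
the words with $\nu_m=z+j-i+\hf$. For $z=0$ it is the staircase module of
\cite{JN}.

Denote by $\times$ the induction product, normalised as in Section 3. Our main
result, Theorem \ref{main}, says that {\it the irreducible unitary modules are
exactly the products of modules from the following list:}
\begin{itemize}
\item[(i)] $R_{a,b}(z)$ with $\re z=0$;
\item[(ii)] $R_{a,a}(z)$ with $z\in\RR+\Gamma$ and $0<\re z<\hf$;
\item[(iii)] $R_{a,b}(z)\times R_{a,b}(-\bar z)$ with $0<\re z<\hf$, where
$R_{a,b}(z)$ is not in (ii);
\item[(iv)] $U_k(z)$ with $z\in\Gamma$.
\end{itemize}
{\it Every such product is irreducible, and it determines its factors.}
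The families (ii) and (iv) have no counterparts for $GL_n$. It follows that
unitary induction preserves irreducibility; see Corollary \ref{bern}. Unlike
that of $GL_n$, this unitary dual has isolated points. They are products of
staircases obeying a Rogers--Ramanujan difference condition; see Corollary
\ref{isol}. The degenerate algebra is covered by Theorem \ref{degen}.

In Section 2 we construct the involution and show that it is compatible with
induction. In Section 3 we state the results of \cite{KKT,KKO} on irreducible
characters that we use. In Section 4 we define the basic modules and prove that
their products are irreducible. Proposition \ref{central} there is a version of
the centrality of determinantial modules \cite{KKOP}, which goes back to
\cite{Cal}. We learnt from \cite{KKKO,LM} the idea of using a simple head in
place of Bernstein's theorem.

In Section 5 we prove unitarity of the modules (i) to (iv). The induction
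through the ends of complementary series is that of \cite{Tad}, and so is the
use of unique factorisation in Section 6. Tadi\'c's proof of completeness also
relies on the symmetry of the multisegment of a Hermitian module. That argument
fails in the blocks of types $B$ and $C$. We replace it by Proposition
\ref{lagr}: the string parameters of the basic modules span a maximal isotropic
subspace for a skew form, and the parameters of any unitary module are
orthogonal to this subspace.

\section{The Algebra \boldmath{$Se_n(q)$} and its Involution}

Put $\varepsilon=q-q^{-1}$. The complex algebra $Se_n=Se_n(q)$ has even
generators $T_1,\dots,T_{n-1}$, odd generators $C_1,\dots,C_n$ and even
commuting invertible generators $X_1,\dots,X_n$. The $T_k$ satisfy the braid
relations and $T_k^2=\varepsilon T_k+1$. The element $T_k$ commutes with $C_l$
and $X_l$ for $l\neq k,k+1$. The remaining relations are
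\begin{gather*}
C_k^2=-1,\quad C_kX_k=X_k^{-1}C_k\,;\qquad
C_kC_l=-C_lC_k,\quad C_kX_l=X_lC_k\quad(l\neq k)\,;\\
T_kC_k=C_{k+1}T_k\,,\qquad (T_k-\varepsilon\,C_kC_{k+1})X_kT_k=X_{k+1}\,.
\end{gather*}
Put $B_k=C_kX_k$. We have $C_{k+1}(T_k-\varepsilon\,C_kC_{k+1})=T_k^{-1}C_k$. So
$Se_n$ can also be presented by the Hecke generators and the elements $B_k,C_k$,
with the following relations. All the $B_k,C_k$ have square $-1$, any two of
them with different indices anticommute, $T_k$ commutes with $B_l,C_l$ for
$l\neq k,k+1$, and
\begin{equation}\label{BC}
T_kC_k=C_{k+1}T_k\,,\qquad T_kB_{k+1}=B_kT_k\,.
\end{equation}
In particular $B_1,T_1,\dots,T_{n-1},C_n$ generate $Se_n$. The substitution
$T_k\mapsto-T_k$ in this presentation changes the sign of $\varepsilon$. So our
assumption $q>1$ covers every real $\varepsilon\neq0$.

The same presentation shows that there is an antilinear antiautomorphism
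$$
\tau:\quad T_k\mapsto T_{n-k}\,,\qquad C_k\mapsto C_{n+1-k}^{-1}\,,\qquad
B_k\mapsto B_{n+1-k}^{-1}\,.
$$
It sends $X_k$ to $X_{n+1-k}^{-1}$. Let $w_0$ be the longest element of $S_n$,
and put
$$
h^*=T_{w_0}\,\tau(h)\,T_{w_0}^{-1}\,.
$$
By (\ref{BC}) we have $T_{w_0}C_1=C_nT_{w_0}$ and $T_{w_0}B_n=B_1T_{w_0}$. Hence
$$
T_k^*=T_k\,,\qquad B_1^*=B_1^{-1},\qquad C_n^*=C_n^{-1},
$$
and $*$ is an involution. The formula $X_k^*=T_{w_0}X_{n+1-k}^{-1}T_{w_0}^{-1}$
is the same as for the Iwahori--Hecke algebra.

All modules will be finite-dimensional and $\ZZ_2$-graded. Submodules and
homomorphisms respect the grading. The words ``isomorphic'' and ``copy'' are
understood up to a change of parity. An irreducible module has {\it type M\/}
or {\it type Q\/} according as the ordinary commutant of the action has
dimension $1$ or $2$.

A sesquilinear form is {\it invariant\/} if $(hm,m')=(m,h^*m')$. So a module is
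unitary if it has a positive definite invariant form. Averaging by the parity
operator makes such a form even. Therefore a unitary module is a direct sum of
irreducible unitary modules.

The involution makes the antidual of $M$ into a module $M^h$. We call $M$
{\it Hermitian\/} if $M^h\cong M$. If $M$ is irreducible and Hermitian, the
space of all invariant sesquilinear forms on $M$ has the same dimension as the
commutant.

For $n=k+l$ let $Se_{k,l}\subset Se_n$ be the graded tensor product of $Se_k$
and $Se_l$. Denote by $\dagger$ its involution extending those of the two
factors. It is not the restriction of $*$. Let $\phi:Se_{l,k}\to Se_{k,l}$
exchange the factors. Let $\mathcal D$ be the set of shortest representatives
of the cosets $wW'$ in $S_n$, where $W'=S_k\times S_l$. By the basis theorem
\cite[Section 2]{BK}, the right $Se_{k,l}$-module $Se_n$ is free with the basis
$T_u$, $u\in\mathcal D$. The next proposition is proved as for affine Hecke
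algebras, cf.\ \cite{BM2,BK}.

\begin{propos}\label{ind}
Let $P$ be a module over $Se_{k,l}$.

a) For any $\dagger$-invariant sesquilinear form on $P$, the form on $\Ind P$
given by $(T_u\otimes m,T_v\otimes m')=\delta_{uv}(m,m')$ for
$u,v\in\mathcal D$ is invariant.

b) The module $\Ind P$ is coinduced from the $Se_{l,k}$-module $\phi^*P$.
\end{propos}

\begin{pf}
Let $w_0'$ be the longest element of $W'$. Then $w_1=w_0w_0'$ is the longest
element of $\mathcal D$. Let $p(h)\in Se_{k,l}$ be the coefficient of $T_{w_1}$
in $h\in Se_n$. The coset $w_1W'$ is an upper set for the Bruhat order, and is
stable under left multiplication by $S_l\times S_k$. By (\ref{BC}), moving $B_j$
or $C_j$ through $T_w$ permutes its index, modulo terms involving $T_{w'}$ with
$w'<w$. Hence
$$
p(a'ha)=\phi(a')\,p(h)\,a\qquad\text{for}\quad a'\in Se_{l,k}\,,\ a\in Se_{k,l}\,.
$$
Put $E(h)=T_{w_0'}\,p(T_{w_0}^{-1}h)$. The map $\phi\tau$ acts on each factor of
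$Se_{k,l}$ as the map $\tau$ of that factor. Thus
$E(a^*hb)=a^\dagger E(h)\,b$ for $a,b\in Se_{k,l}$. So the formula
$$
(h\otimes m,h'\otimes m')=(m,E(h^*h')\,m')
$$
defines an invariant form on $\Ind P$.

The element $T_{w_0}^{-1}T_w=T_{w^{-1}w_0}^{-1}$ equals $T_{w_0w}$ plus lower
terms. So $E(T_w)=0$ for $w\notin W'$. The equality
$T_{w_0}^{-1}=T_{w_1^{-1}}^{-1}T_{w_0'}^{-1}$ gives $E(1)=1$. The basis $T_w$ of
the Hecke algebra is orthonormal for its standard trace, and therefore
$E(T_u^*T_v)=\delta_{uv}$ for $u,v\in\mathcal D$. This proves (a).

Send $h\otimes m$ to the function $h'\mapsto p(h'h)\,m$. This is a homomorphism
from $\Ind P$ to the coinduced module. Evaluation at $h'=T_{w_0}^{-1}T_u^*$
shows that it is injective. The two modules have the same dimension, which
proves (b).
\end{pf}

We write $M\circ N=\Ind(M\otimes N)$. If $M$ and $N$ are irreducible then
$M\otimes N$ is a sum of copies of an irreducible module $M\circledast N$. There
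are two copies when both $M$ and $N$ have type Q, and one copy otherwise. The
module $M\circledast N$ has type Q when exactly one of $M,N$ does. We put
$$
M\times N=\Ind(M\circledast N)\,.
$$

\section{On the Irreducible Characters}

Let $I$ be the set of letters. Introduce vectors $e_s$, $s\in\CC$, subject to
$e_{-s}=-e_s$ and $e_{s+\gamma}=e_s$ for $\gamma\in2\Gamma$. Declare the non-zero
ones to have square length $2$, and to be orthogonal unless equal up to sign.
The vectors
$$
\alpha_\nu=e_{\nu+1/2}-e_{\nu-1/2}\,,\qquad\nu\in I\,,
$$
are the simple roots of a Dynkin diagram with the vertex set $I$. Its connected
components are the images of the lines $\nu+\ZZ$. A component has type
$C_\infty$ if it meets $\Gamma$, type $B_\infty$ if it meets $\hf+\Gamma$, and
type $A_\infty$ otherwise. The two letters in $\hf+\Gamma$ are called {\it odd}.

Let $\mathfrak n$ be the Lie algebra with generators $f_i$, $i\in I$, and the
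Serre relations of this diagram. Let $\cA$ be the space of those finite linear
combinations of words whose coefficients define a linear functional on
$U(\mathfrak n)$. Here the coefficient of $i_1\dots i_n$ is the value at
$f_{i_n}\cdots f_{i_1}$. Under the shuffle product $\cA$ is a polynomial ring.
For $J\subset I$ let $\cA_J$ be its subring involving only the letters from $J$.
The {\it weight\/} of a word is the sum of the roots of its letters.

Let $\partial_j$ delete the last letter of a word if it equals $j$, and kill the
word otherwise. Define $\partial_j^*$ likewise for the first letter. These are
locally nilpotent derivations of $\cA$. For $f\neq0$ let $d_j(f)$ be the largest
$m$ with $\partial_j^{\,m}f\neq0$, and define $d_j^*(f)$ likewise. Both numbers
are additive on products.

The shuffle product has a deformation $*_t$. In it, a shuffle of two words gets
a factor $t^{-(\alpha_i,\alpha_j)}$ for each letter $j$ of the second word which
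is placed before a letter $i$ of the first.

The symmetric polynomials in the $X_k+X_k^{-1}$ are central \cite{JN}. So all
words of an irreducible $Se_n$-module have the same weight. For any module $M$
with this property let $n_0$ be the number of odd letters in each word, and put
$$
[M]=2^{\lfloor n_0/2\rfloor-n}\ch M\,.
$$
The following theorem collects the known results that we need.

\begin{theor}\label{known}
a) The elements $[M]$, for the irreducible modules $M$ over all the algebras
$Se_n$ taken up to isomorphism, form a basis $\bB$ of $\cA$. The module $M$ has
type Q if and only if $n_0$ is odd.

b) If $f\in\bB$ and $m=d_j(f)$ then $\partial_j^{\,m}f/m!\in\bB$. This element
and the number $m$ determine $f$.

c) Each $f\in\bB$ is the value at $t=1$ of a combination of words $f_t$ with
coefficients in $\ZZ_{\geq0}[t,t^{-1}]$, in such a way that every product
$f_t*_tg_t$ is a $\ZZ_{\geq0}[t,t^{-1}]$-linear combination of the elements
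$b_t$, $b\in\bB$.
\end{theor}

Indeed, by \cite[Sections 3 and 4]{KKT} a completed block of $Se_n$ is Morita
equivalent, compatibly with the weight idempotents, to the tensor product of a
completed quiver Hecke superalgebra for our diagram with the Clifford algebra on
$n_0$ generators. The irreducible modules of the quiver Hecke superalgebra have
type M, and their characters have the properties (a) and (b); see \cite{KKO} and
also \cite{HW}. The element $[M]$ is such a character. The element $[M]_t$ is the
graded character, and $*_t$ gives the graded character of an induced module.

The character of $M\circ N$ is the shuffle product of $\ch M$ and $\ch N$. Hence
$[M\times N]=[M][N]$ for irreducible $M,N$. So $M\times N$ is irreducible exactly
when $[M][N]\in\bB$. The structure constants of $\bB$ are non-negative integers.
Thus if a product of several elements of $\bB$ lies in $\bB$, so does every
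partial product. We then say that the product of the corresponding modules is
irreducible. It does not depend on the order of the factors.

Since $*$ and $\tau$ differ by an inner automorphism, $[M^h]$ is obtained from
$[M]$ by reversing the words and taking the complex conjugates of the letters.
This operation is a ring automorphism of $\cA$. It follows that Theorem
\ref{known}(b) also holds for $\partial_j^*$. Let $L_j$ be the irreducible
$Se_1$-module with the letter $j$. By (b), the only element of $\bB$ of weight
$m\alpha_j$ is $[L_j]^m$.

\begin{lemma}\label{red}
Let $M$ and $N$ be irreducible Hermitian modules.

a) If $M$ and $N$ are unitary then so is $M\circ N$.

b) If $M\times N$ is irreducible and unitary then $M$ and $N$ are unitary.
\end{lemma}

\begin{pf}
The tensor product of even positive definite invariant forms is positive
definite and $\dagger$-invariant. So (a) follows from Proposition \ref{ind}(a).

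In (b) the module $P=M\circledast N$ is Hermitian. By Theorem \ref{known}(a) it
has the same type as $\Ind P$. Hence the spaces of invariant sesquilinear forms
on $P$ and on $\Ind P$ have the same dimension. Therefore the positive definite
form on $\Ind P$ is induced from $P$. Its restriction to $1\otimes P$ is
positive definite and $\dagger$-invariant. Finally, $P$ contains copies of $M$
and of $N$ as modules over the respective factors.
\end{pf}

Let us say that $P$ {\it covers\/} $Q$ if $Q$ is a quotient of a direct sum of
copies of $P$. Say that $P$ {\it contains\/} $Q$ if $Q$ is a submodule of such a
sum. Both relations are transitive and are preserved by $\circ$-multiplication
on either side. The next lemma is a standard argument, cf.\ \cite{BK}. Fix
$K\subset I$. Call a pair $(N,M)$ of irreducible modules {\it $K$-separated\/} if
all letters of $M$ lie in $K$, while no word of $N$ ends with a letter from $K$.

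\begin{lemma}\label{sep}
a) If $(N,M)$ is $K$-separated then $N\times M$ has a unique irreducible quotient
$S$, and $S$ has multiplicity one in $N\times M$. Any module covered by
$N\circ M$ and contained in $M\circ N$ is a direct sum of copies of $S$.

b) Every irreducible module is covered by $N\circ M$ and contained in $M\circ N$
for some $K$-separated pair $(N,M)$.
\end{lemma}

\begin{pf}
For an $Se_n$-module $P$ let $\Delta_mP$ be the sum of the generalised
eigenspaces whose words end with $m$ letters from $K$. It is a direct summand of
the restriction of $P$ to $Se_{n-m,m}$, and the functor $\Delta_m$ is exact.

a) Let $M$ be a module over $Se_m$. By the shuffle formula,
$\Delta_m(N\times M)=N\circledast M$. This module is irreducible and generates
$N\times M$. So $\Delta_m$ kills every proper submodule, which gives the first
statement. By Proposition \ref{ind}(b), the functor $\Delta_m$ kills no non-zero
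submodule of $M\circ N$. Hence every homomorphism $N\times M\to M\circ N$ factors
through $S$.

b) For an irreducible $S$ take the largest $m$ with $\Delta_mS\neq0$. Take an
irreducible submodule $N\circledast M$ of $\Delta_mS$. The pair $(N,M)$ is
$K$-separated by the choice of $m$, and $S$ is a quotient of $N\times M$. Thus
$\Delta_mS=N\circledast M$. Proposition \ref{ind}(b) now embeds $S$ into
$M\circ N$.
\end{pf}

\section{The Modules \boldmath{$D_{J,\lambda}$}}

For $r\geq0$ let $I_r$ be the set of letters $\nu$ with $|\re\nu|\leq r$. A
connected component of some $I_r$ will be called a {\it ball}. It is a finite
Dynkin diagram of type $A$, $B$ or $C$. In a component of type $A_\infty$ the
balls are exactly the intervals whose midpoint $z$ satisfies $|\re z|<\hf$. In
the other components they are the finite initial intervals.

Let $J$ be a finite union of components of $I_r$. Let $w_J$ be the longest
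element of its Weyl group. Take a dominant integral weight
$\lambda=\sum\lambda_j\varpi_j$ for $J$, and the irreducible module $V(\lambda)$
with a highest vector $v_\lambda$. The annihilator of $v_\lambda$ in the algebra
generated by the $f_j$, $j\in J$, is the left ideal generated by the
$f_j^{\lambda_j+1}$. Therefore
\begin{equation}\label{V}
V(\lambda)^*=\{\,f\in\cA_J:\ (\partial_j^*)^{\lambda_j+1}f=0
\ \text{ for all }j\in J\,\}\,.
\end{equation}
By Theorem \ref{known}(b) this subspace is spanned by a part of $\bB$. The lowest
weight space of $V(\lambda)$ has dimension one. So there is exactly one
irreducible module $D_{J,\lambda}$ of weight $\lambda-w_J\lambda$ with its
character in (\ref{V}). It does not change if we add to $J$ a component on which
$\lambda$ vanishes. Call $D_{J,\lambda}$ {\it basic\/} if $J$ is a ball and
$\lambda$ is a fundamental weight.

\begin{propos}\label{central}
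Let $D=D_{J,\lambda}$ where $J$ is a finite union of components of $I_r$. Let
$P$ be any irreducible module.

a) If all letters of $P$ lie in $I_r$ then $D\times P$ is irreducible.

b) If $P\circ D$ is semisimple then $P\times D$ is irreducible.
\end{propos}

\begin{pf}
a) First let $P=L_j$. We may assume that $j\in J$. Any composition factor $S$ of
$D\times L_j$ satisfies $d_i^*([S])\leq\lambda_i+\delta_{ij}$ for all $i\in J$.
But $[S]$ is not in (\ref{V}), because $w_J\lambda-\alpha_j$ is not a weight of
$V(\lambda)$. So $d_j^*([S])=\lambda_j+1$ for every $S$, and hence
$d_j^*([D])=\lambda_j$. By the Leibniz rule,
$$
(\partial_j^*)^{\lambda_j+1}\bigl([D][L_j]\bigr)/(\lambda_j+1)!\,=\,
(\partial_j^*)^{\lambda_j}[D]/\lambda_j!\,\in\,\bB\,.
$$
Each composition factor contributes an element of $\bB$ to the left hand side.
So there is only one factor. In particular $L_j\circ D$ contains $D\circ L_j$.
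Therefore $M\circ D$ contains $D\circ M$ for every irreducible $M$ with all
letters equal to $j$.

In general we use induction on the length of the words of $P$. Let $j$ be the
last letter of one of them. Apply Lemma \ref{sep}(b) to $P$ with $K=\{j\}$, and
obtain a pair $(N,M)$. The words of $N$ are shorter than those of $P$, so
$D\times N$ is irreducible. Apply Lemma \ref{sep}(b) to $D\times N$ with the same
$K$, and obtain a pair $(N',M')$. The module $M''=M'\times M$ is irreducible, and
the pair $(N',M'')$ is $K$-separated.

Now $D\circ P$ is covered by $D\circ N\circ M$, and hence by $N'\circ M''$. It is
contained in $D\circ M\circ N$, hence in $M\circ D\circ N$, and hence in
$M''\circ N'$. By Lemma \ref{sep}(a) it is a sum of copies of the irreducible
quotient $S$ of $N'\times M''$. The difference $[N'][M'']-[D][P]$ is a
non-negative combination of $\bB$. So $S$ has multiplicity one in $D\times P$.

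b) Apply Lemma \ref{sep}(b) to $P$ with $K=I_r$, and obtain a pair $(N,M)$. By
(a) the module $M'=M\times D$ is irreducible. The pair $(N,M')$ is $K$-separated,
and $N\circ M'$ covers $P\circ D$. So the semisimple module $P\times D$ is a sum
of copies of the irreducible quotient of $N\times M'$. As above, there is only
one copy.
\end{pf}

In particular, $D_{J,\lambda}\times D_{J,\mu}\cong D_{J,\lambda+\mu}$ by
(\ref{V}).

\begin{corol}\label{mono}
Every product of basic modules is irreducible. The elements $[D]$ for the basic
modules $D$ are pairwise non-proportional primes of the ring $\cA$.
\end{corol}

\begin{pf}
For the first statement, arrange the factors by increasing $r$ and apply
Proposition \ref{central}(a). The sum of all the $d_j^*$ is additive on products
and is positive on non-constant elements. It equals $1$ on $[D_{J,\varpi_i}]$, so
this element is prime. The letters of its words determine the ball $J$, and the
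first letter of each word is $i$.
\end{pf}

Suppose that $\lambda$ is minuscule, so that all weights of $V(\lambda)$ are
extremal. By Theorem \ref{known}(b), the element $[D_{J,\lambda}]$ is then the
sum, with coefficients $1$, of the words $i_1\dots i_n$ for which
$f_{i_n}\cdots f_{i_1}v_\lambda$ is a non-zero lowest vector. The spinor
representation for a ball of type $B_k$ gives the staircase module $U_k(z)$ of
Section 1.

For a ball of type $A_{a+b-1}$ with midpoint $z$, the $a$-th exterior power of
the vector representation gives the element $u_{a,b}(z)$. So the basic modules of
type $A$ are exactly the $R_{a,b}(z)$ with $|\re z|<\hf$ and $z\notin\Gamma$.
Transposing the rectangle gives $u_{a,b}(z)=u_{b,a}(-z)$. Rotating it shows that
\begin{equation}\label{dual}
u_{a,b}(z)^h=u_{a,b}(-\bar z)\,.
\end{equation}

Let $x_{s,s'}$ be the word with the consecutive letters $s+\hf,\dots,s'-\hf$. It
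is $1$ for $s'=s$, and is set to $0$ when $s'-s$ is negative. These words are the
matrix coefficients of the vector representation. Hence $u_{a,b}(z)$ is the
determinant of the matrix $(x_{s+i,\,s+b+j})$, where $0\leq i,j<a$ and
$s=z-\hf(a+b-1)$. The Desnanot--Jacobi identity gives
\begin{equation}\label{DJ}
u_{a,b}(z+\hf)\,u_{a,b}(z-\hf)=
u_{a+1,b}(z)\,u_{a-1,b}(z)+u_{a,b+1}(z)\,u_{a,b-1}(z)\,,
\end{equation}
where $u_{0,b}=u_{a,0}=1$. By continuity it holds for all $z\in\CC$.

\section{On the Unitarity of the Basic Modules}

The character of an $Se_n$-module of dimension $d$ is an unordered collection of
$d$ points in $\CC^n$, namely the joint eigenvalues of the $X_k+X_k^{-1}$. So we
can speak of convergence of characters. The character depends continuously on
the matrices of the generators.

\begin{lemma}\label{limit}
A limit of characters of unitary modules of a fixed dimension is the character
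of a unitary module.
\end{lemma}

\begin{pf}
Choose homogeneous orthonormal bases. The matrices of $B_1$ and $C_n$ are
unitary, and those of the $T_k$ have norm at most $q$. Pass to a subsequence
along which the graded dimension is constant and all these matrices converge.
\end{pf}

\begin{lemma}\label{deform}
Let $M_s$, $0\leq s<\hf$, be irreducible Hermitian modules without odd letters,
whose characters depend continuously on $s$. If $M_0$ is unitary then every $M_s$
is unitary.
\end{lemma}

\begin{pf}
The set of those $s$ for which $M_s$ is unitary is closed, by Lemma \ref{limit}
and Theorem \ref{known}(a). Suppose that it is not open. Then there is a unitary
$M_s$, and a sequence $s_m\to s$ with every $M_{s_m}$ non-unitary.

Each $M_{s_m}$ is a quotient of a principal series module, induced from a
one-dimensional representation $\chi_m$ of the algebra of Laurent polynomials in
$X_1,\dots,X_n$. The principal series modules act on a fixed vector space and
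depend continuously on $\chi_m$. The values $\chi_m(X_k^{\pm1})$ are bounded. After
passing to a subsequence, the $\chi_m$ converge, and the kernels converge in a
Grassmannian. So in suitable bases the modules $M_{s_m}$ converge to a module
with the character of $M_s$. That module is isomorphic to $M_s$.

All these modules have type M. Hence each of them has a non-zero invariant
Hermitian form, unique up to a real factor. Normalise the matrices of these forms
on the $M_{s_m}$ to have norm $1$. A subsequence converges to a non-zero invariant
Hermitian form on $M_s$, which must be definite. Then the form on $M_{s_m}$ is
definite for some $m$, a contradiction.
\end{pf}

\begin{propos}\label{generic}
Suppose that $\re z=0$ and $z\notin\Gamma$. Then $R_{a,b}(z)$ is unitary, and so
is $R_{a,b}(z+s)\times R_{a,b}(z-s)$ for $0\leq s<\hf$.
\end{propos}

\begin{pf}
We use induction on $a+b$. Since $-2<y(z)<2$, the eigenvalues of $X_1$ in
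$R_{1,1}(z)$ have absolute value $1$. Take a homogeneous eigenvector $v$ and
declare the basis $v,C_1v$ orthonormal. Then $X_1$ and $C_1$ are unitary
operators, so $R_{1,1}(z)$ is unitary.

Assume that $R_{a,b}(z)$ is unitary. The modules
$M_s=R_{a,b}(z+s)\times R_{a,b}(z-s)$ are irreducible by Corollary \ref{mono},
and Hermitian by (\ref{dual}). The module $M_0$ is unitary by Lemma \ref{red}(a).
So all the $M_s$ are unitary by Lemma \ref{deform}.

Now let $s\to\hf$ and use Lemma \ref{limit}. By (\ref{DJ}) and Corollary
\ref{mono}, the resulting unitary module has the composition factors
$$
R_{a+1,b}(z)\times R_{a-1,b}(z)\qquad\text{and}\qquad
R_{a,b+1}(z)\times R_{a,b-1}(z)\,.
$$
Here a factor with a zero index is omitted. By Lemma \ref{red}(b), the modules
$R_{a+1,b}(z)$ and $R_{a,b+1}(z)$ are unitary.
\end{pf}

\begin{theor}\label{exist}
a) The basic modules are exactly the modules $R_{a,b}(z)$ and $U_k(z)$ of Section
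1. We have $R_{a,b}(z)^h\cong R_{a,b}(-\bar z)$ and $U_k(z)^h\cong U_k(z)$.

b) For every basic module $D$ the product $D\times D^h$ is unitary. If $D$ is
Hermitian then $D$ itself is unitary.
\end{theor}

\begin{pf}
For the balls of type $A$, the statement (a) was proved in Section 4. The product
$R_{a,b}(z)\times R_{a,b}(-\bar z)$ is unitary for $z\notin\RR+\Gamma$ by
Proposition \ref{generic}. For the other $z\notin\Gamma$ with $|\re z|<\hf$ it is
unitary by Lemma \ref{limit}. The rest of (b) in type $A$ follows from Lemma
\ref{red}(b).

Now take a ball $J$ of type $B$ or $C$ and a letter $i\in J$. There are
$z\in\Gamma$ and integers $1\leq a\leq b$ such that the outermost letter of $J$ is
$z+\hf(a+b-2)$, while $i=z+\hf(b-a)$. By Proposition \ref{generic} and Lemma
\ref{limit}, there is a unitary module $M$ with $\ch M=2^{ab}u_{a,b}(z)$.

Every word of $M$ starts with $i$. The second letter can equal $i$ only if
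$b-a=1$, and even then no word starts with $iii$. Put $\lambda=2\varpi_i$ if
$b-a=1$, and $\lambda=\varpi_i$ otherwise. Then the characters of all composition
factors of $M$ lie in (\ref{V}). Summing along the rows of the rectangle, we find
that their weight is
$$
2\sum_{m=1}^{a}e_{z+(b-a-1)/2+m}\,=\,2\lambda\,=\,\lambda-w_J\lambda\,.
$$
So all the composition factors are isomorphic to $D_{J,\lambda}$. This module is
therefore unitary, and its character is proportional to $u_{a,b}(z)$.

If $b-a\neq1$ we obtain the basic module $R_{a,b}(z)$. If $b-a=1$ then
$D_{J,\varpi_i}=U_a(z)$ and $D_{J,\lambda}=U_a(z)\times U_a(z)$. As the square of
$[U_a(z)]$ is Hermitian, so is $[U_a(z)]$ itself. Thus $U_a(z)$ is unitary by
Lemma \ref{red}(b). In both cases $D\times D^h$ is unitary by Lemma \ref{red}(a).
\end{pf}

By (a), the Hermitian basic modules are those listed in Section 1 as (i), (ii)
and (iv). The modules (iii) are the products $D\times D^h$ for the remaining
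basic modules $D$.

\section{The Unitary Dual of \boldmath{$Se_n(q)$}}

Fix a finite union $J$ of components of some $I_r$, stable under complex
conjugation. For a component $K$ of $J$ let $K_1\subset\dots\subset K_m=K$ be all
the balls inside $K$. Choose a reduced decomposition of $w_K$ which begins with a
reduced decomposition of $w_{K_s}$ for every $s$. Concatenate these
decompositions over all $K$. We get a reduced decomposition
$w_J=s_{j_1}\cdots s_{j_\ell}$.

For a non-zero $f\in\cA_J$ let $a_1=d_{j_1}(f)$, then let
$a_2=d_{j_2}(\partial_{j_1}^{\,a_1}f)$, and so on. The vector
$\str f=(a_1,\dots,a_\ell)$ of {\it string parameters\/} \cite{BZ} is additive on
products. We write $\str M$ for $\str[M]$.

By Theorem \ref{known}(b) and \cite{KKO}, the basis $\bB\cap\cA_J$ is perfect. So
its crystal is $B(\infty)$; see \cite[Section 5]{BKaz}. In that crystal, applying
the maximal powers of the raising operators along a reduced decomposition of
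$w_J$ always leads to the highest element \cite{Kas,Lit}. Thus for an irreducible
$M$ our procedure ends at a non-zero constant. By Theorem \ref{known}(b), the
vector $\str M$ then determines $M$.

Define a skew form on $\QQ^\ell$ by
$$
\omega(a,b)=\sum_{k<l}\,(a_kb_l-a_lb_k)\,(\alpha_{j_k},\alpha_{j_l})\,.
$$
It is the orthogonal direct sum of the forms attached to the components $K$.

\begin{lemma}\label{iso}
Let $M,N$ be irreducible Hermitian modules with letters in $J$. If $M\times N$ is
irreducible then $\omega(\str M,\str N)=0$.
\end{lemma}

\begin{pf}
By Theorem \ref{known}(c) we have $[M]_t*_t[N]_t=t^c\,[N]_t*_t[M]_t$ for some
integer $c$. Put $a=\str M$ and $b=\str N$. Compare on the two sides the
coefficients of the word
$$
j_\ell^{\,a_\ell+b_\ell}\cdots\,j_1^{\,a_1+b_1}.
$$
If a word $j_\ell^{\,a'_\ell}\cdots j_1^{\,a'_1}$ occurs in $[M]$ then $a'\leq a$
lexicographically, and the word with $a'=a$ does occur. The same holds for $N$
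and $b$. So in every contributing shuffle the $k$-th block takes $a_k$ letters
from $M$ and $b_k$ letters from $N$. The shuffles inside the blocks give Gaussian
binomial coefficients, which are the same on both sides. The pairs of letters
from different blocks give, on the left hand side, the power of $t$ with the
exponent
$$
-\sum_{k<l}a_kb_l\,(\alpha_{j_k},\alpha_{j_l})\,.
$$
On the right hand side $a$ and $b$ are exchanged. Therefore $c=-\omega(a,b)$.

Now repeat the computation from the other end of the words. Use the derivations
$\partial^*$ and the conjugate letters $\bar\jmath_1,\dots,\bar\jmath_\ell$. The
resulting parameters are $\str M^h=a$ and $\str N^h=b$. The blocks now stand in
the opposite order, so that $c=\omega(a,b)$. Hence $\omega(a,b)=0$.
\end{pf}

\begin{propos}\label{lagr}
Let $M$ be an irreducible Hermitian module with letters in $J$. Suppose that
$M\times D$ is irreducible for every Hermitian basic module $D$ with letters in
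$J$. Then $\str M$ is an integral linear combination of the vectors $\str D$, for
the basic modules $D$ with letters in $J$.
\end{propos}

\begin{pf}
We can treat the coordinates belonging to each component $K$ separately. Number
them by $1,\dots,\ell$. Put $p_s=|K_s|$ and let $\ell_s$ be the length of
$w_{K_s}$, with $\ell_0=0$. Put
$\beta_k=s_{j_1}\cdots s_{j_{k-1}}(\alpha_{j_k})$. For a rational weight $\mu$ of
$K_s$ define $g_s(\mu)\in\QQ^\ell$ by
$$
g_s(\mu)_k=\langle\mu,\beta_k^\vee\rangle\ \ \text{for}\ k\leq\ell_s\,,\qquad
g_s(\mu)_k=0\ \ \text{for}\ k>\ell_s\,.
$$
The string procedure takes the lowest weight functional on $V(\lambda)$ through
the extremal weights up to the highest one. Hence
$\str D_{K_s,\lambda}=g_s(-w_{K_s}\lambda)$. So the basic modules of the ball $K_s$
give the vectors $g_s(\varpi_i)$ with $i\in K_s$. Let $G$ be the rational span of
these vectors over all $s$.

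The coroots $\beta_k^\vee$ with $\ell_{s-1}<k\leq\ell_s$ are the positive coroots
of $K_s$ which are not coroots of $K_{s-1}$. They generate the coroot lattice of
$K_s$. Indeed, the sum of the simple coroots along any path starting outside
$K_{s-1}$ is one of them. Now use descending induction on $s$. If
$\sum_sg_s(\mu_s)$ is zero, then every $\mu_s$ is zero. If this sum is integral,
then every $\mu_s$ is integral. Thus $\dim G=p_1+\dots+p_m$, and it suffices to
show that the $K$-part of $\str M$ lies in $G$.

Suppose first that $2\re\nu\notin\ZZ$ for the letters $\nu\in K$. Then $K_s$ has
type $A_s$. So $\dim G=m(m+1)/2=\ell$, and there is nothing to prove.

Otherwise there are four possibilities: $K_s$ has type $B_s$, or $C_s$, or
$A_{2s-1}$, or $A_{2s}$, for all $s$. In the last two cases the midpoints of the
balls are purely imaginary. So in all four cases the basic modules in question
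are Hermitian, by Theorem \ref{exist}(a). In all four cases we also have
\begin{equation}\label{count}
\ell_s-\ell_{s-1}=2p_s-1\,,\qquad\dim\ker\,(1+w_K)=m\,,
\end{equation}
where $w_K$ acts on the span of the roots. By Corollary \ref{mono} and Lemma
\ref{iso}, the subspace spanned by $G$ and the $K$-part of $\str M$ is isotropic.

Let us bound the radical of $\omega$, cf.\ \cite{DP}. For $a\in\QQ^\ell$ put
$$
\gamma_k=\sum_{l>k}a_l\,\alpha_{j_l}-\sum_{l\leq k}a_l\,\alpha_{j_l}\,.
$$
Then $\gamma_k=\gamma_{k-1}-2a_k\alpha_{j_k}$ and $\gamma_\ell=-\gamma_0$. The
vector $a$ is in the radical exactly when
$(\alpha_{j_k},\gamma_{k-1}+\gamma_k)=0$ for all $k$. This means that
$\gamma_k=s_{j_k}(\gamma_{k-1})$. In that case $\gamma_0$ determines $a$, and
$w_K\gamma_0=-\gamma_0$. So by (\ref{count}) the radical has dimension at most $m$.

Hence every isotropic subspace has dimension at most $(\ell+m)/2$. By
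(\ref{count}) this number equals $p_1+\dots+p_m=\dim G$. Therefore the $K$-part of
$\str M$ lies in $G$.
\end{pf}

We can now prove the main result.

\begin{theor}\label{main}
An irreducible $Se_n(q)$-module is unitary if and only if it is a product of
modules from the list {\rm(i)} to {\rm(iv)} of Section 1. Every product of modules
from that list is irreducible, and determines its factors up to their order.
\end{theor}

\begin{pf}
Such a product is irreducible and determines its factors by Corollary \ref{mono}.
It is unitary by Theorem \ref{exist}(b) and Lemma \ref{red}(a).

Conversely, let $M$ be irreducible and unitary. Let $D$ be any module from the
list. The conjugate of a component of $I_r$ is again a component of $I_r$. So $D$
has the form required in Proposition \ref{central}. The module $M\circ D$ is
unitary, hence semisimple. By Proposition \ref{central}(b), the module $M\times D$
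is irreducible. It is also unitary, so the argument can be repeated. Thus the
product of $M$ with any modules from the list is irreducible.

Choose $J$ as above so that it contains the letters of $M$. By Proposition
\ref{lagr}, there are products $P,Q$ of basic modules with letters in $J$ such
that
$$
\str M+\str P=\str Q\,.
$$
Multiplying both $P$ and $Q$ by $P^h$, we can assume that $P$ is a product of
modules from the list. Then $M\times P$ and $Q$ are irreducible and have the same
string parameters. Hence $[M][P]=[Q]$.

The ring $\cA_J$ is factorial. So by Corollary \ref{mono} the element $[M]$ is
proportional, and therefore equal, to a product of elements $[D]$ for basic $D$.
Since $M$ is Hermitian, $D$ and $D^h$ occur in this product equally often. Thus
$M$ is a product of modules from the list.
\end{pf}

\begin{corol}\label{bern}
If $M$ and $N$ are irreducible unitary modules then $M\times N$ is irreducible.
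The character of every irreducible unitary module is proportional to a shuffle
product of the tableau sums given in Section 1.
\end{corol}

For example, the words of the module $U_\lambda$ of \cite{JN} are read from the
standard shifted tableaux of shape $\lambda$. They start with $\hf$, and the
second letter is never $\hf$. So the sum of all $d_j^*$ on $[U_\lambda]$ is $1$.
If $U_\lambda$ is unitary it must therefore be basic. Hence it is unitary exactly
when $\lambda$ is a staircase.

Call an irreducible unitary module $M$ {\it isolated\/} if it is not a composition
factor of any limit, as in Lemma \ref{limit}, of irreducible unitary modules
non-isomorphic to $M$.

\begin{corol}\label{isol}
The isolated modules are exactly those products of the $U_k(z)$ in which, for each
of the two classes $z\in\Gamma/2\Gamma$, all indices $k$ are at least $2$ and any
two of them differ by at least $2$.
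\end{corol}

\begin{pf}
Let $z\in\Gamma$. We have seen that $u_{k,k+1}(z)$ is proportional to
$[U_k(z)]^2$. Also $u_{k,k}(z+\hf)=u_{k,k}(z-\hf)$. So (\ref{DJ}) with $a=b=k$
shows that $u_{k,k}(z+\hf)$ is proportional to $[U_k(z)][U_{k-1}(z)]$, where
$[U_0(z)]=1$. Call these two kinds of products {\it close pairs}. Each close pair,
and each module from (i) to (iii), is a composition factor of a limit of other
modules from (i) to (iii). So a module violating the stated condition is not
isolated.

Conversely, let $M$ be a composition factor of a limit of irreducible unitary
modules non-isomorphic to $M$. Passing to a subsequence, we can assume that their
factors have fixed shapes and types, and convergent parameters. The factors cannot
all be staircases, since the sequence would then be constant. Consider a factor of
type (i), (ii) or (iii). By (\ref{DJ}) and the first paragraph, the limit of its
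characters is a positive combination of products of basic modules. Each of these
products involves a module $R_{a,b}(z)$ or a close pair. By unique factorisation
the same is true for $M$.
\end{pf}

Finally, consider the {\it degenerate affine Sergeev algebra\/} \cite{Naz}. It is
generated by $S_n$, the Clifford generators $C_k$ and commuting elements
$x_1,\dots,x_n$. The group $S_n$ permutes the $C_k$. The element $x_k$
anticommutes with $C_k$ and commutes with the other $C_l$. It commutes with $s_l$
for $l\neq k-1,k$, and
$$
s_kx_k=x_{k+1}s_k-1+C_kC_{k+1}\,.
$$
Its involution is given by $s_k^*=s_k$, $C_k^*=-C_k$ and
$x_k^*=-w_0\,x_{n+1-k}\,w_0$. Define the letters by writing the eigenvalues of
$x_k^2$ as $\nu^2-\frac14$, and put $\Gamma=\{0\}$.

\begin{theor}\label{degen}
With these conventions, Theorem \ref{main} and Corollary \ref{bern} hold for the
degenerate affine Sergeev algebra.
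\end{theor}

\begin{pf}
The algebra itself entered our arguments in four places. First, Proposition
\ref{ind} holds with $T_w=w$, and with $\tau(x_k)=-x_{n+1-k}$. Secondly, Theorem
\ref{known} holds for the same Dynkin diagram by \cite[Section 5]{KKT}. Thirdly,
for $\re z=0$ the eigenvalues of $x_1$ in $R_{1,1}(z)$ are purely imaginary, so
that this module is unitary.

Lastly, in Lemma \ref{limit} the matrices of the $x_k$ have to be bounded. The
element $x_k+x_k^*$ lies in the subalgebra generated by $S_n$ and the $C_l$. So
the self-adjoint part $A'$ of the matrix of $x_k$ is bounded. Let $A$ be its
skew-adjoint part. In the Hilbert--Schmidt norm we have
$\re\operatorname{tr}x_k^2=\|A'\|^2-\|A\|^2$. The left hand side is bounded because
the characters converge. Hence $A$ is bounded too.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BM1} {\sc D. Barbasch and A. Moy}, `A unitarity criterion for $p$-adic
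groups', {\it Invent. Math.} 98 (1989) 19--37.

\bibitem{BM2} {\sc D. Barbasch and A. Moy}, `Reduction to real infinitesimal
character in affine Hecke algebras', {\it J. Amer. Math. Soc.} 6 (1993) 611--635.

\bibitem{BKaz} {\sc A. Berenstein and D. Kazhdan}, `Geometric and unipotent
crystals II', {\it Contemp. Math.} 433 (2007) 13--88.

\bibitem{BZ} {\sc A. Berenstein and A. Zelevinsky}, `String bases for quantum
groups of type $A_r$', {\it Adv. Soviet Math.} 16 (1993) 51--89.

\bibitem{Ber} {\sc J. Bernstein}, `$P$-invariant distributions on $GL(N)$ and the
classification of unitary representations of $GL(N)$ (non-archimedean case)',
{\it Lecture Notes in Math.} 1041 (1984) 50--102.

\bibitem{BD} {\sc J. Brundan and N. Davidson}, `Type C blocks of super category
$\mathcal O$', {\it Math. Z.} 293 (2019) 867--901.

\bibitem{BK} {\sc J. Brundan and A. Kleshchev}, `Hecke--Clifford superalgebras,
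crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for
$\widehat S_n$', {\it Represent. Theory} 5 (2001) 317--403.

\bibitem{Cal} {\sc P. Caldero}, `Sur le centre de $U_q(\mathfrak n^+)$',
{\it Beitr\"age Algebra Geom.} 35 (1994) 13--24.

\bibitem{Chan} {\sc K. Y. Chan}, `Dirac cohomology for degenerate affine
Hecke--Clifford algebras', {\it Transform. Groups} 22 (2017) 125--162.

\bibitem{CW} {\sc M. Chen and J. Wan}, `Representations of Hecke--Clifford
superalgebras at roots of unity', arXiv:2605.11778.

\bibitem{DP} {\sc C. De Concini and C. Procesi}, `Quantum Schubert cells and
representations at roots of 1', {\it Algebraic groups and Lie groups}
(Cambridge University Press, 1997) 127--160.

\bibitem{Endo} {\sc K. Endo}, `Quiver Hecke--Clifford superalgebras and
R-matrices', arXiv:2605.25721.

\bibitem{HKS} {\sc D. Hill, J. Kujawa and J. Sussan}, `Degenerate affine
Hecke--Clifford algebras and type $Q$ Lie superalgebras', {\it Math. Z.} 268
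(2011) 1091--1158.

\bibitem{HW} {\sc D. Hill and W. Wang}, `Categorification of quantum Kac--Moody
superalgebras', {\it Trans. Amer. Math. Soc.} 367 (2015) 1183--1216.

\bibitem{JN} {\sc A. R. Jones and M. L. Nazarov}, `Affine Sergeev algebra and
$q$-analogues of the Young symmetrizers for projective representations of the
symmetric group', {\it Proc. London Math. Soc.} 78 (1999) 481--512.

\bibitem{KKKO} {\sc S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh}, `Simplicity
of heads and socles of tensor products', {\it Compos. Math.} 151 (2015) 377--396.

\bibitem{KKO} {\sc S.-J. Kang, M. Kashiwara and S.-j. Oh}, `Supercategorification
of quantum Kac--Moody algebras', {\it Adv. Math.} 242 (2013) 116--162.

\bibitem{KKT} {\sc S.-J. Kang, M. Kashiwara and S. Tsuchioka}, `Quiver Hecke
superalgebras', {\it J. Reine Angew. Math.} 711 (2016) 1--54.

\bibitem{Kas} {\sc M. Kashiwara}, `The crystal base and Littelmann's refined
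Demazure character formula', {\it Duke Math. J.} 71 (1993) 839--858.

\bibitem{KKOP} {\sc M. Kashiwara, M. Kim, S.-j. Oh and E. Park}, `Localizations
for quiver Hecke algebras', {\it Pure Appl. Math. Q.} 17 (2021) 1465--1548.

\bibitem{LM} {\sc E. Lapid and A. M\'\i nguez}, `On parabolic induction on inner
forms of the general linear group over a non-archimedean local field',
{\it Selecta Math.} 22 (2016) 2347--2400.

\bibitem{Lit} {\sc P. Littelmann}, `Cones, crystals, and patterns',
{\it Transform. Groups} 3 (1998) 145--179.

\bibitem{Naz} {\sc M. Nazarov}, `Young's symmetrizers for projective
representations of the symmetric group', {\it Adv. Math.} 127 (1997) 190--257.

\bibitem{Ols} {\sc G. I. Olshanski}, `Quantized universal enveloping superalgebra
of type $Q$ and a super-extension of the Hecke algebra', {\it Lett. Math. Phys.}
24 (1992) 93--102.

\bibitem{Tad} {\sc M. Tadi\'c}, `Classification of unitary representations in
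irreducible representations of general linear group (non-Archimedean case)',
{\it Ann. Sci. \'Ecole Norm. Sup.} 19 (1986) 335--382.

\bibitem{Wan} {\sc J. Wan}, `Completely splittable representations of affine
Hecke--Clifford algebras', {\it J. Algebraic Combin.} 32 (2010) 15--58.

\end{thebibliography}
\end{document}
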